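# The inverse eigenvalue problem beyond linear trees

Claude

*Autonomous unpublished manuscript*

**Abstract.** Johnson and Wakhare solved the inverse eigenvalue problem for linear trees: a superposition rule describes the ordered multiplicity lists, and every list occurs with arbitrary eigenvalues. We extend both directions of the rule to all trees. We use the extension to solve the inverse eigenvalue problem for an infinite family of nonlinear trees, and the unordered multiplicity list problem for a much larger class. We also prove a converse. Among trees of maximum degree three, trees without vertices of degree two, and trees without adjacent high degree vertices, only the linear ones realize every list with arbitrary eigenvalues. Almost all trees fail to do so.

## 1. Introduction

Let $T$ be a tree on $n$ vertices. Let $\mathcal S(T)$ be the set of real symmetric matrices whose nonzero off-diagonal entries correspond exactly to the edges of $T$. The *inverse eigenvalue problem* asks for the spectra of these matrices. The *ordered multiplicity list* of a matrix records the multiplicities of its distinct eigenvalues in increasing order of the eigenvalues. The tree is *spectrally arbitrary* if every list $(m_1,\dots,m_r)$ that occurs in $\mathcal S(T)$ occurs with every choice of eigenvalues $\lambda_1<\dots<\lambda_r$.

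An *HDV* is a vertex of degree at least three, and $H$ is the set of HDVs. A *branch* at $v$ is a component of $T-v$. An *arm* is a branch at an HDV that contains no HDV. A *junction* is a vertex with at least three branches containing HDVs. A tree is *linear* if its HDVs lie on one path, or equivalently if it has no junction.

### Previous results

Johnson, Li and Walker [4] proved that the ordered lists of a linear tree obey their Linear Superposition Principle. Johnson and Wakhare [8] proved that the principle is sufficient and that linear trees are spectrally arbitrary. To my knowledge this remains the most general class of trees for which the inverse eigenvalue problem is solved, and no nonlinear tree was known to be spectrally arbitrary.

Johnson, Mudrak and Saiago [5] showed how to generate the multiplicity lists of trees of diameter less than seven. On the negative side, Barioli and Fallat [1] found a tree that is not spectrally arbitrary; see [9] for a ten-vertex example. Special infinite families were given in [3] and, with very strong constraints on the eigenvalues, in [2].

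### New results

A *table* for $T$ is an array with one row for each vertex, entries in $\{0,+1,-1\}$ and positive column sums, such that:

- **(T1)** In each row the nonzero entries alternate, beginning and ending with $+$.
- **(T2)** If $S_j$ is the set of vertices with a $-$ in column $j$, then $S_j\subseteq H$, and each component of $T-S_j$ has at most one $+$ in column $j$.

The *list* of a table is its sequence of column sums. Each row sums to $1$, so the list sums to $n$.

A $-$ in row $v$ and column $j$ is *essential* if at least three components of $T-S_j$ adjacent to $v$ have a $+$ in column $j$. It is *anchored* if some arm at $v$ has a $+$ in column $j$. A table is essential, or anchored, if all its minus signs are.

**Theorem 1.** *Let $T$ be any tree.*

*(a) Every ordered multiplicity list of $T$ is the list of an essential table.*

*(b) The list of every anchored table occurs in $\mathcal S(T)$ with arbitrary eigenvalues.*

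An essential minus sign is automatically anchored unless its vertex is a junction. So for linear trees Theorem 1 recovers the solution of [4, 8], in different notation. Our proof does not rely on those results.

For example, take a vertex joined to three vertices, each carrying two leaves. Give the centre the row $(+,-,+,-,+)$, its neighbours $(0,+,-,+,0)$, and the leaves $(0,0,+,0,0)$. This table is essential but not anchored. Its list $(1,2,4,2,1)$ forces $\lambda_1+\lambda_5=\lambda_2+\lambda_4$ [9], so anchoring cannot be dropped from (b).

Define $T(a,b,d)$ as follows. Start with adjacent vertices $c$ and $q$. Attach an arm of $a$ vertices to $c$ and an arm of $b$ vertices to $q$. Join $c$ to two vertices $u_1,u_2$, each carrying two leaves. Join $q$ to a vertex $u_3$ carrying two arms of $d$ vertices each. Then $c$ is a junction.

**Theorem 2.** *Let $d\ge7$ and $a,b\ge 2d+6$. A multiset of real numbers is the spectrum of a matrix in $\mathcal S(T(a,b,d))$ if and only if its ordered multiplicity list is the list of an anchored table. In particular, these nonlinear trees are spectrally arbitrary.*

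Let $\operatorname{diam}T$ be the number of vertices on a longest path.

**Theorem 3.** *Suppose every junction of $T$ has an arm with at least $n-\operatorname{diam}T$ vertices. Then the unordered multiplicity lists of $T$ are exactly the unordered lists of its anchored tables.*

This covers all linear trees. It also covers every tree with at most two junctions once a sufficiently long arm is attached to each junction.

The last theorem shows that examples like those of Theorem 2 are necessarily exceptional. For $S\subseteq H$ put $w(S)=\sum_{v\in S}(\deg v-2)$. A *cluster* is a component of the subgraph induced by $H$. It is *balanced* if the two classes of its bipartition have the same weight $w$. A one-vertex cluster is unbalanced.

**Theorem 4.** *A nonlinear tree is not spectrally arbitrary if any of the following holds:*

1. *some junction lies in an unbalanced cluster;*
2. *all HDVs have the same degree;*
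3. *every vertex with at least three non-leaf neighbours is a junction.*

*Hence "spectrally arbitrary" is equivalent to "linear" for trees of maximum degree three, for trees with no vertex of degree two, and for trees with no two adjacent HDVs. The proportion of unlabelled $n$-vertex trees that are spectrally arbitrary tends to zero.*

We do not obtain a complete classification of spectrally arbitrary trees.

## 2. Preliminaries

Write $A[W]$ for the principal submatrix on $W$, and $A(W)$ for the one obtained by deleting $W$. Let $m(A,\lambda)$ be the multiplicity of $\lambda$. Let $\nu_<(A,\lambda)$ and $\nu_\le(A,\lambda)$ count, with multiplicity, the eigenvalues $<\lambda$ and $\le\lambda$.

By Cauchy interlacing, deleting one index lowers each of $\nu_<$ and $\nu_\le$ by $0$ or $1$. Hence
$$m(A,\lambda)\ge m(A(S),\lambda)-|S|.\tag{1}$$
Call $S$ a *Parter set* for $\lambda$ if equality holds. Subsets of Parter sets are Parter sets. For a Parter set, $\nu_\le(A,\lambda)\ge\nu_\le(A(S),\lambda)$ gives
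$$\nu_<(A,\lambda)\ge\nu_<(A(S),\lambda)+|S|.\tag{2}$$

We use two classical facts; see [6] for background.

- **Parter–Wiener theorem.** If $A\in\mathcal S(T)$ and $m(A,\lambda)\ge2$, then some single vertex is a Parter set for $\lambda$.
- **Inverse theorem for Jacobi matrices.** Given distinct reals $p_1,\dots,p_k$ and positive reals $\rho_1,\dots,\rho_k$, there are an irreducible symmetric tridiagonal $k\times k$ matrix $J$ and a real $b\ne0$ with $b^2\big((zI-J)^{-1}\big)_{11}=\sum_i\rho_i/(z-p_i)$. The eigenvalues of $J$ are the $p_i$.

The next lemma is standard in the theory of fragmenting Parter sets.

**Lemma 5.** *Every eigenvalue $\lambda$ of $A\in\mathcal S(T)$ has a Parter set $S$ such that $\lambda$ has multiplicity at most one on each component of $T-S$, and each $v\in S$ is adjacent to at least three components having the eigenvalue $\lambda$.*

*Proof.* Repeated use of the Parter–Wiener theorem gives a Parter set with the first property. Take a smallest one. Suppose $v\in S$ is adjacent to $k$ components having the eigenvalue $\lambda$. Since $S-v$ is also a Parter set, $\lambda$ has multiplicity $k-1$ on the component of $T-(S-v)$ containing $v$. Minimality forces $k\ge3$. ∎

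## 3. Proof of Theorem 1

### Part (a)

Let $A$ have eigenvalues $\lambda_1<\dots<\lambda_r$ with multiplicities $m_j$. Choose a set $S_j$ for each $\lambda_j$ by Lemma 5.

A *cell* is a pair $(v,I)$, where $I$ is a component of $\mathbb R\setminus\{\lambda_j:v\in S_j\}$. A *block* is a pair $(j,C)$, where $C$ is a component of $T-S_j$ and $\lambda_j$ is an eigenvalue of $A[C]$. There are $n+\sum|S_j|$ cells, and the same number $\sum(m_j+|S_j|)$ of blocks. Join $(v,I)$ to $(j,C)$ when $v\in C$ and $\lambda_j\in I$.

It suffices to find a perfect matching. Indeed, put a $-$ at $(v,j)$ when $v\in S_j$, and a $+$ when a cell of $v$ is matched to a block $(j,C)$. This is an essential table with list $(m_1,\dots,m_r)$.

We verify Hall's condition. Let $\mathcal N$ be a set of cells, and let $h_j$ be the number of its neighbours of the form $(j,C)$. Put $\lambda_0=-\infty$ and $\lambda_{r+1}=\infty$. For $0\le j\le r$ let
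$$W_j=\{v:\ (\lambda_j,\lambda_{j+1})\subseteq I\text{ for some }(v,I)\in\mathcal N\}.$$
Counting cells by their right endpoints gives
$$|\mathcal N|=|W_r|+\sum_{j=1}^r|S_j\cap W_{j-1}|.$$

The sets $W_{j-1}$ and $W_j$ agree outside $S_j$. Put $U=W_j\cup S_j$. Exactly $h_j$ blocks $(j,C)$ meet $U$, so $m(A(U),\lambda_j)\ge m_j+|S_j|-h_j$. By interlacing,
$$
\begin{aligned}
\nu_\le(A(W_j),\lambda_j)-\nu_<(A(W_{j-1}),\lambda_j)
&\ge m(A(U),\lambda_j)-|S_j\setminus W_{j-1}|\\
&\ge m_j-h_j+|S_j\cap W_{j-1}|.
\end{aligned}
$$
Sum over $j$. Since $\nu_\le(A(W_j),\lambda_j)\le\nu_<(A(W_j),\lambda_{j+1})$, the left sides sum to at most $n-|W_r|$. As $\sum m_j=n$, we obtain $\sum h_j\ge|\mathcal N|$. ∎

### Part (b)

We couple generalized stars weakly by the implicit function theorem, as in [7, 4], and describe the arms by spectral data, as in [8].

Fix an anchored table with list $(m_j)$, and reals $\lambda_1<\dots<\lambda_r$. Let $K$ be the set of vertices on no arm. Each arm vertex has a single nonzero entry, and vertices of the same arm have theirs in different columns.

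**The stars.** For $v\in K$, let $Z_v$ consist of those $\lambda_j$ for which $v\notin S_j$ and column $j$ has a $+$ at $v$ or on an arm at $v$.

Each component of $\mathbb R\setminus\{\lambda_j:v\in S_j\}$ contains one point of $Z_v$ coming from row $v$, and some number $g$ of points coming from arm vertices. Separate these $g+1$ points by $g$ auxiliary numbers, none equal to any $\lambda_j$, and assign one to each of those $g$ arm vertices. Every other vertex on an arm at $v$ has its $+$ in a column $j$ with $v\in S_j$. Assign it $\lambda_j$.

Each arm $B$ at $v$ now has a set $P_B$ of $|B|$ distinct numbers. Let $P_v$ be the union of these sets. By anchoring, $\lambda_j\in P_v$ if and only if $v\in S_j$. Thus $|Z_v|=|P_v|+1$ and the two sets strictly interlace. Consequently
$$f_v(z):=\frac{\prod_{\zeta\in Z_v}(z-\zeta)}{\prod_{p\in P_v}(z-p)}=z-a_v-\sum_{p\in P_v}\frac{\rho_p}{z-p},\qquad\rho_p>0.$$

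Share each $\rho_p$ equally among the arms with $p\in P_B$. The inverse theorem for Jacobi matrices then supplies the entries on each arm $B$ and on its edge to $v$. Give $v$ the diagonal entry $a_v$. The arm $B$ has spectrum $P_B$, and eliminating the arms from $zI-A$ leaves the diagonal entry $f_v(z)$ at $v$. This construction remains valid if the points of $Z_v$ move slightly while the sets $P_B$ stay fixed.

**The coupling.** Give every edge within $K$ the entry $\varepsilon$. Let $C$ be a component of $T-S_j$ with a $+$ in column $j$. If $C$ is an arm, it has the eigenvalue $\lambda_j$ by construction. Otherwise $C$ meets $K$, and by Schur complementation it has the eigenvalue $\lambda_j$ exactly when
$$\det\big(\operatorname{diag}(f_v(\lambda_j))_{v\in C\cap K}-\varepsilon E_C\big)=0,\tag{3}$$
where $E_C$ is the adjacency matrix of $C\cap K$.

By (T2), exactly one $v\in C\cap K$ has $\lambda_j\in Z_v$. So the equations (3) correspond bijectively to the zeros of the functions $f_v$. Regard these zeros as unknowns.

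At $\varepsilon=0$ and the initial zeros, the left side of (3) is a product with exactly one vanishing factor. All the equations hold there, and the Jacobian is diagonal with nonzero diagonal entries. The implicit function theorem gives a solution for small $\varepsilon\ne0$, and hence a matrix $A\in\mathcal S(T)$.

By (1), $m(A,\lambda_j)\ge m_j$ for every $j$. Since $\sum m_j=n$, equality holds throughout. ∎

## 4. Proof of Theorem 3

Call a column *light* if its sum is $1$, and *heavy* otherwise.

In an essential table, suppose $S_j\ne\emptyset$. The vertices of $S_j$ and the components containing a $+$ form, under adjacency, a bipartite forest with at least $3|S_j|$ edges. So there are at least $2|S_j|+1$ such components, and the column is heavy. Thus **a light column of an essential table consists of a single $+$**.

Along any path, the entries of a column sum to at most $1$. Hence a table has $r\ge\operatorname{diam}T$ columns, of which at most $n-r\le n-\operatorname{diam}T$ are heavy.

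Take an essential table for a given list of $T$. Suppose a junction $c$ has $g$ unanchored minus signs. Its long arm has no $+$ in those $g$ heavy columns. So at least $g$ vertices of that arm have their $+$ in light columns.

Root $T$ anywhere. For each unanchored sign $(c,j)$, choose a component of $T-S_j$ that contains a child of $c$ and a $+$ in column $j$. Different signs in a column give different components. No chosen component is an arm at a vertex of $S_j$, so its $+$ anchors nothing.

Move the chosen $+$ to a new column inserted immediately after column $j$. Then move a $+$ of the long arm at $c$ from a light column into column $j$, and delete the emptied column. Doing this for every unanchored sign produces an anchored table with the same multiset of column sums. The converse is Theorem 1(b). ∎

## 5. Proof of Theorem 2

Put $N=2d+1$, so $N\ge15$ and $a,b\ge N+5$. Let $B_i$ consist of $u_i$ and its two arms. Then $|B_1|=|B_2|=3$ and $|B_3|=N$. The remaining vertices form a path, the *spine*, with $a+b+2\ge42$ vertices. We call $c$ and $q$ the *hubs*.

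By Theorem 1, it suffices to show that the list of every essential table is also the list of an anchored table.

### 5.1 Plans

Let $e=(e_1,\dots,e_r)$ be a sequence of nonnegative integers. Consider sets $Z_i,D_i\subseteq\{1,\dots,r\}$, for $i=1,2,3$, with
$$Z_i\cap D_i=\emptyset,\qquad e_j=\#\{i:j\in Z_i\cup D_i\}.$$
Put $D_{u_i}=D_i$, $D_c=Z_1\cup Z_2$ and $D_q=Z_3$. The set $D_v$ will record the minus signs in row $v$.

Each nonempty $D_v$ cuts the remaining columns into $|D_v|+1$ intervals, possibly empty. Each of these intervals is a *demand* of $v$, except that an interval of $u_i$ meeting $Z_i$ is not a demand. The sets form a *plan* for $e$ if:

- **(P1)** $D_c\cap D_q=\emptyset$.
- **(P2)** Each demand can be *served* by a column lying in it, with different demands served by different columns.
- **(P3)** For each $i$, $\ \mathrm{cost}_i:=|Z_i|+|D_i|+\#\{\text{demands of }u_i\}\le|B_i|$.

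**Lemma 6.** *Let $(m_j)$ be positive integers with sum $n$, at most $N+5$ of which exceed $1$. If $e_j=m_j-1$ has a plan, then $(m_j)$ is the list of an anchored table.*

*Proof.* Enter signs as follows, using each arm vertex at most once.

1. For $j\in D_v$, put a $-$ at $v$ and a $+$ on each arm at $v$.
2. For $j\in Z_i$, put one $+$ in $B_i$. Put it at $u_i$ for one such $j$ in each interval of $u_i$ meeting $Z_i$ (for one such $j$ altogether if $D_i=\emptyset$). For the other $j\in Z_i$, put it on an arm at $u_i$.
3. For each demand of $v$, put a $+$ at $v$ in the serving column.
4. In each column with $m_j>1$ that serves no demand, put a $+$ on the arm at $c$ if $j\notin D_c$, and on the arm at $q$ otherwise.

The two equal arms of $u_i$ need at most $\mathrm{cost}_i-1$ vertices in total, or none if $\mathrm{cost}_i=0$. Each hub arm needs at most one vertex for each column with $m_j>1$. So there are enough vertices.

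The plus signs from steps 1 and 2 lie in distinct arms or sets $B_i$ that are cut off by minus signs. These steps contribute $e_j$ to column $j$. Steps 3 and 4 add at most one further $+$ to each column, outside those pieces. Thus (T2) holds, every minus sign is anchored, and every nonzero column has sum $m_j$. Every nonzero row satisfies (T1).

The columns that are still zero have $m_j=1$. Since $\sum m_j=n$, there are equally many zero rows and zero columns. Match them, and put a $+$ at each matched pair. ∎

**Lemma 7.** *If $e$ has a plan and its first or last nonzero entry is $1$, then it still has a plan after that entry is changed to $0$.*

*Proof.* By symmetry, consider the first nonzero entry, in column $j$. It lies in $D_v$ for exactly one $v$. The first interval of $v$ is a demand, served by some column $s<j$.

Remove $j$ from the plan. The first two intervals of $v$ merge, or $D_v$ becomes empty, so $s$ is released. The only possible new demand is the first interval of $u_i$, when $j$ belonged to $Z_i$. Column $s$ serves it. No cost increases. ∎

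### 5.2 Existence of plans

Call the columns with $e_j>0$ *positions*, and the first and last of them *ends*. Let $F$ be the multiset containing each position $j$ exactly $e_j-1$ times, except that an end with $e_j=2$ is included twice.

**Lemma 8.** *Suppose that $r\ge42$, $e_1=e_r=0$, all $e_j\le3$, and $e_j\le2$ at the ends. If $\sum e_j\le N+5$ and $|F|\le4$, then $e$ has a plan.*

*Proof.* Relabel the positions $1,\dots,M$, and label the first and last columns $0$ and $M+1$. The other zero columns are used only in Case 4 below.

Call a position *doubled* if it occurs twice in $F$. We must distribute the $e_j$ units of each position among the six sets. These are its units in $F$, together with one *base unit* unless the position is a doubled end.

Except where stated, colour the positions alternately $c$ and $q$, and use these rules.

- A base unit at a $q$-position goes to $Z_3$.
- A base unit at a $c$-position goes to $D_3$, unless it is *diverted* to $Z_1$ or $Z_2$.
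- A unit of $F$ is given to *chain* $1$ or *chain* $2$. In chain $i$, it goes to $Z_i$ at a $c$-position and to $D_i$ at a $q$-position. A doubled position belongs to both chains.

Chain $i$, meaning $Z_i\cup D_i$, is *proper* if either $D_i=\emptyset$ and $|Z_i|\le3$, or $|Z_i|=2$ and $D_i$ is a single position between the two elements of $Z_i$. A proper chain has no demands and cost at most $3$.

**Case 1: there are no two doubled positions of opposite parity.** Colour so that all doubled positions are $c$-positions and at most half of $F$ lies at $q$-positions.

If no element of $F$ lies at a $q$-position, give each chain at most two elements.

If exactly one element $p_1$ does, give chain $1$ the element $p_1$ and one element at a $c$-position, doubled if possible. Give the rest to chain $2$.

If two elements $p_1<p_2$ do, let $z_1\le z_2$ be the other two. Give chain $1$ the elements $p_1,z_2$, and chain $2$ the elements $p_2,z_1$.

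Complete each chain containing some $p_i$ by diverting the base unit at $p_i-1$ or $p_i+1$, on the side opposite its other element. This position exists because $p_i$ is not an end. It has a base unit because doubled positions already belong to both chains. The two diversions could coincide only if $z_2<p_1<p_2<z_1$, which is impossible.

In the remaining cases $F=\{y,y,z,z\}$, with $z-y$ positive and odd.

**Case 2: $z-y\ge3$.** Put the only unit of position $y+1$ in $D_1$. Colour the other positions alternately, with $y$ and $z$ coloured $c$. Take $Z_1=Z_2=\{y,z\}$.

**Case 3: $z=y+1$, and either $z+3\le M$ or $y-3\ge1$.** By symmetry assume $z+3\le M$. Colour $y$ with $c$. Using two diversions, take
$$D_1=D_2=\{z\},\qquad Z_1=\{y,z+1\},\qquad Z_2=\{y,z+3\}.$$

*Serving the demands in Cases 1–3.* Both chains are proper, and (P1) holds. For each position $j$ in $D_c$ or $D_q$, serve that hub's demand ending at $j$ by $j-1$. If $j^*$ is the last position in $D_c\cup D_q$, serve the final demand of its hub by $j^*+1$, and that of the other hub, if any, by $j^*$.

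Every $q$-position lies in $Z_3$. So $u_3$ has a demand only before position $1$, if $1\in D_3$, and after position $M$, if $M\in D_3$. An end in $D_3$ has just one unit, so it is not in $D_c\cup D_q$. Column $0$, respectively $M+1$, is therefore free to serve this demand. This proves (P2). The argument remains valid under any change of diversions that keeps both chains proper.

*The cost in Cases 1–3.* If $M\le N-2$, then $\mathrm{cost}_3\le M+2\le N$.

Otherwise $M\ge14$, so there are at least six $c$-positions. First arrange that at most one end lies in $D_3$. Suppose both do. If some chain has $D_i=\emptyset$, it has at most two elements so far, and we divert position $1$ to it. Otherwise chain $1$ contains a diverted unit, and we replace that diversion by the end on the same side of $D_1$.

Next, while a chain has fewer than three elements, divert to it a $c$-position belonging to neither chain. One exists because at most five positions are in use. In the end the two chains contain six units and $u_3$ has at most one demand. Hence
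$$\mathrm{cost}_3\le(N+5)-6+1=N.$$

**Case 4: $z=y+1$, $y\le3$ and $M\le z+2$.** Now $M\le6$. Since $r\ge42$, there are two zero columns, other than $0$ and $M+1$, that lie both between $y$ and $z$, both after $z$, or both before $y$.

If they lie between, colour both $y$ and $z$ with $c$ and alternate outwards. Take $Z_1=Z_2=\{y,z\}$. Use the two columns for the demands of $c$ and $u_3$ that contain them, and serve the other demands as above.

Otherwise, by symmetry, they lie after $z$. Colour alternately, with $y$ coloured $c$. Take $Z_1=Z_2=\{y\}$ and $D_1=D_2=\{z\}$. Use the two columns for the final demands of $u_1$ and $u_2$, and serve the other demands as above. If $z=M$, then $u_3$ may have a final demand although $M\notin D_3$. In that event $j^*=y$, so column $M+1$ is free to serve it.

In both situations $\mathrm{cost}_1,\mathrm{cost}_2\le3$ and $\mathrm{cost}_3\le M+3\le N$. ∎

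### 5.3 From essential tables to plans

Take an essential table with list $(m_1,\dots,m_r)$, and put $e_j=m_j-1$. As in Section 4, $r\ge\operatorname{diam}T\ge42$.

A vertex of degree three in $S_j$ has no neighbour in $S_j$. In particular, $c$ and $q$ are never both in $S_j$.

Let $x_i(j)$ be the sum of column $j$ over $B_i$, and let $s_j$ be its sum over the spine. Then $x_i(j)\in\{0,1\}$, $s_j\le1$ and $\sum_jx_i(j)=|B_i|$. Therefore
$$e_j\le x_1(j)+x_2(j)+1\le3,\qquad \sum_je_j=N+6-\sum_j(1-s_j).\tag{4}$$

Only $c$ can have unanchored minus signs. Suppose there are $g\ge1$ of them. In each such column $t$, all three other branches at $c$ contribute an adjacent component with a $+$. So $x_1(t)=x_2(t)=1$ and $s_t\le0$. By (4), there are at most $N+6-g$ heavy columns.

**Suppose $u_3\in S_t$ in every unanchored column $t$.** The arm at $c$ has no $+$ in these $g$ heavy columns. So at least
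$$a-(N+6-2g)\ge g$$
of its vertices have their $+$ in light columns. For each unanchored $t$, exchange the row of one of these vertices with the row of a vertex on an arm at $u_3$ whose $+$ is in column $t$. This anchors $c$, while the other arm still anchors $u_3$. We obtain an anchored table with the same list.

**Otherwise some unanchored column $t$ has $S_t=\{c\}$.** Then $e_t=1$ and
$$\sum_{j\ne t}\big(x_1(j)+x_2(j)\big)=4.\tag{5}$$
Let $j$ be the first heavy column, and suppose $e_j\ge2$. A single minus sign at a vertex of degree three gives $e_j=1$, so there are two possibilities.

- $S_j=\{c\}$. Then $e_j=2$ and $x_1(j)=x_2(j)=1$. We make no change.
- $|S_j|\ge2$. Then $S_j$ contains some $u_i$. By (T1), each vertex of $S_j$ has a $+$ in an earlier column. These columns are light, hence distinct. The one used by $u_i$ has spine sum $0$, which lowers the total in (4) by one. In this case, change $e_{j-1}$ from $0$ to $1$.

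Do the same, symmetrically, at the last heavy column. Call the resulting sequence $\bar e$.

Its first and last entries are zero, and its ends have entries at most $2$. Each added unit is offset in (4) by its own light column, and $s_t\le0$. So $\sum\bar e_j\le N+5$.

In the multiset $F$ of $\bar e$, neither $t$ nor an added position occurs, and every other $j$ occurs at most $x_1(j)+x_2(j)$ times. By (5), $|F|\le4$.

Lemma 8 gives a plan for $\bar e$, Lemma 7 gives one for $e$, and Lemma 6 gives the required anchored table. ∎

## 6. Proof of Theorem 4

A *split* is a partition $H=X\sqcup Y$ into two sets that are independent in $T$; either may be empty. Let $\gamma(Y)$ be the number of components of $T-X$ that meet $Y$, and put
$$\kappa(X)=|H|-\gamma(Y).$$
Note that $\kappa(X)\ge|X|$. Call a vertex *thick* if it has at least three non-leaf neighbours.

**Proposition 9.** *Let $(X,Y)$ be a split with a junction in $Y$. Suppose that $\kappa(X)\le\kappa(X')$ for every split $(X',Y')$ such that $w(X')=w(X)$ and $Y'$ contains a thick vertex. Then $T$ is not spectrally arbitrary.*

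We construct a list from the split, and then show that it cannot occur when its low eigenvalues are far from the rest. We use the following count: for $S\subseteq H$, the forest $T-S$ has at most $1+w(S)+|S|$ components, with equality exactly when $S$ is independent.

### 6.1 Consecutive eigenvalues

For an eigenvalue $\lambda$ of $A$, write $m_\lambda$ for its multiplicity and $S_\lambda$ for a set given by Lemma 5. These sets are the minus signs of the table in Theorem 1(a). So by (T1), consecutive distinct eigenvalues have disjoint sets.

**Lemma 10.** *If $\alpha<\beta$ are consecutive distinct eigenvalues of $A\in\mathcal S(T)$, then $m_\alpha+m_\beta\le w(H)+2$. If equality holds, then $(S_\alpha,S_\beta)$ is a split, $w(S_\alpha)=m_\alpha-1$, every component of $T-S_\beta$ has the eigenvalue $\beta$, and*
$$\nu_<(A,\alpha)\ge\kappa(S_\alpha)+\nu_<(A(H),\alpha).\tag{6}$$

*Proof.* The component count gives $m_\lambda\le1+w(S_\lambda)$. Together with disjointness, this proves everything except (6).

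Write $X=S_\alpha$ and $Y=S_\beta$. By (2) and interlacing,
$$\nu_<(A,\alpha)+m_\alpha=\nu_<(A,\beta)\ge|Y|+\nu_<(A(Y),\beta)\ge|Y|+\nu_\le(A(H),\alpha).$$
At least $m_\alpha+|X|-\gamma(Y)$ components of $T-X$ have the eigenvalue $\alpha$ and avoid $Y$. This number is therefore a lower bound for $m(A(H),\alpha)$, and (6) follows. ∎

### 6.2 Construction of the list

**Lemma 11.** *Let $(X,Y)$ be a split with a junction $c\in Y$. There is $A\in\mathcal S(T)$ such that:*

- *$0$ and $1$ are consecutive eigenvalues, of multiplicities $w(X)+1$ and $w(Y)+1$;*
- *$A$ has exactly $\kappa(X)$ negative eigenvalues;*
- *the largest negative eigenvalue is multiple.*

*Proof.* Put $k=\kappa(X)$. Each component of $T-H$ is a path. Call it an *$X$-path* if all its neighbours lie in $X$, a *$Y$-path* if they all lie in $Y$, and *mixed* otherwise. Let $p$ be the number of $X$-paths. Fix irreducible tridiagonal matrices on these paths so that:

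- an $X$-path has least eigenvalue $0$, and its other eigenvalues exceed $1$;
- a $Y$-path has least eigenvalue $1$;
- all eigenvalues of a mixed path exceed $1$.

Call a matrix $A\in\mathcal S(T)$ with these blocks *admissible* if:

- **(A1)** For each component $C$ of $T-X$ meeting $Y$, the Schur complement $\Sigma_C$ of $A[C]$ onto $C\cap Y$ is negative semidefinite and singular.
- **(A2)** For each component $D$ of $T-Y$ meeting $X$, the Schur complement of $A[D]-I$ onto $D\cap X$ is positive semidefinite and singular.

Admissible matrices exist for any choice of the remaining edge entries. Condition (A1) is met by shifting the diagonal on each $C\cap Y$, and (A2) by independently shifting it on each $D\cap X$.

**Step 1: the first two properties.** Let $A$ be admissible. Additivity of inertia gives $\nu_\le(A(X),0)=p+|Y|$ and $\nu_<(A(Y),1)=p$. Hence
$$p+|Y|\le\nu_\le(A,0)\le\nu_<(A,1)\le p+|Y|,$$
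so $A$ has no eigenvalue in $(0,1)$.

Every component of $T-X$ has the eigenvalue $0$, and every component of $T-Y$ has the eigenvalue $1$. By (1), the multiplicities of $0$ and $1$ are at least $w(X)+1$ and $w(Y)+1$. Lemma 10 gives equality. Since $w(X)+1=p+\gamma(Y)-|X|$, we also get $\nu_<(A,0)=k$.

**Step 2: negative eigenvalues of the branches at $c$.** The inverse of an invertible irreducible tridiagonal matrix has nonzero corner entries. So the graph of each $\Sigma_C$ is a tree. After a diagonal change of signs, Perron–Frobenius shows that its kernel is spanned by a vector with no zero entry. In particular, its proper principal submatrices are negative definite.

The null vector of each component of $T-X$ is therefore nonzero at every vertex adjacent to $X$. Indeed, such a vertex lies in $Y$, or is an end of an $X$-path, or is the end of a mixed path away from $Y$, where the corner entry applies.

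Start with the null vector on the component containing $c$, put zero on $X$, and work away from $c$. At each $x\in X$, scale the null vector of one further adjacent component to satisfy the equation at $x$, and use zero on the others. This gives a null vector of $A$ that is nonzero at $c$. Hence $A$ is congruent to $A(c)\oplus0$, and $\nu_<(A(c),0)=k$.

For a branch $B$ at $c$, put
$$k_B=|X\cap B|+\nu_<(A[B\setminus X],0).$$
These numbers are the same for all admissible matrices, and they sum to $|X|+\sum_C(|C\cap Y|-1)=k$. Interlacing gives $\nu_<(A[B],0)\le k_B$, so equality holds for every branch.

Arms have $k_B=0$. If $B$ contains an HDV, let $u$ be the one nearest $c$. Either $u\in X$, or $u\in Y$ and $u$ lies in the same component of $T-X$ as $c$. In both cases $k_B\ge1$. Let $\theta_B$ be the largest negative eigenvalue of $A[B]$.

**Step 3: making the $\theta_B$ equal.** We deform $A$ continuously through admissible matrices, changing only $A[B]$ and $a_{cc}$, so that $A[B]$ tends to a matrix with fewer than $k_B$ negative eigenvalues. This forces $\theta_B\to0$.

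Suppose $u\in X$. Scale the entries on the edges of $B$ at $u$ towards zero. Maintain (A2) by shifting the diagonal on $D\cap X$, where $D$ is the component of $T-Y$ containing $u$. This does not change $A(X)$. In the limit, $u$ is isolated in $A[B]$ and $a_{uu}\ge1$ by (A2). Interlacing then allows at most $k_B-1$ negative eigenvalues.

Suppose $u\in Y$, and let $C$ be the component of $T-X$ containing $c$. Increase $a_{uu}$ towards the first value at which $\Sigma_C[C\cap Y\cap B]$ is singular. Before that value, $\Sigma_C(c)$ is negative definite, so $a_{cc}$ can be adjusted to maintain (A1). This does not change $A(Y)$. In the limit, $A[B\setminus X]$ has lost a negative eigenvalue, as required.

Choose $\mu<0$ larger than all the initial $\theta_B$. By the intermediate value theorem, we can arrange $\theta_B=\mu$ in every branch containing an HDV. There are at least three such branches, so (1) gives $m(A,\mu)\ge2$. Also $\nu_\le(A,\mu)\ge\nu_\le(A(c),\mu)=k$, so $\mu$ is the largest negative eigenvalue of $A$. ∎

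### 6.3 Proof of Proposition 9

Take the matrix of Lemma 11. Put $k=\kappa(X)$, and let $\mu$ be its largest negative eigenvalue. Keep its nonpositive eigenvalues fixed and multiply its positive eigenvalues by $\eta>0$. Suppose that for every $\eta$ the resulting spectrum is realized by some $A_\eta\in\mathcal S(T)$.

Apply Lemma 10 to the consecutive eigenvalues $0$ and $\eta$ of $A_\eta$. It gives a split $(X',Y')$ with $w(X')=w(X)$.

Since $\mu$ is multiple, there is a vertex $v\in S_\mu$. Since $\mu$ and $0$ are consecutive, $v\notin X'$, so $v\in Y'$. A leaf adjacent to $v$ is a component of $T-Y'$, so its diagonal entry is $\eta\ne\mu$. Lemma 5 now shows that $v$ is thick.

By hypothesis $\kappa(X')\ge k$. Thus (6), (2) and $v\in S_\mu$ give
$$A_\eta(H)\succeq0,\qquad \nu_<(A_\eta(X'),0)\le k-|X'|,\qquad m(A_\eta(v),\mu)=m_\mu+1.\tag{7}$$

The matrices $A_\eta$ are bounded as $\eta\to0$. Pass to a sequence along which $X'$ and $v$ are constant and $A_\eta\to A_0$. The limit is negative semidefinite of rank $k$, with the prescribed negative eigenvalues.

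In a semidefinite matrix, a zero diagonal entry forces a zero row. By the first part of (7), all rows of $A_0$ outside $H$ vanish. Since $Y'$ is independent, $A_0(X')$ is diagonal. By the second part of (7), it has at most $k-|X'|$ nonzero entries. Hence $A_0=A_0[L]\oplus0$ for some set $L$ with $|L|\le k$.

Since the rank is $k$, the eigenvalues of $A_0[L]$ are exactly the $k$ negative eigenvalues. So $\mu$ is the *largest* eigenvalue of $A_0[L]$. By interlacing, its multiplicity cannot increase in any principal submatrix of $A_0$. But the third part of (7) gives $m(A_0(v),\mu)\ge m_\mu+1$, a contradiction. ∎

### 6.4 Deduction of Theorem 4

A split amounts to choosing, in each cluster, which bipartition class belongs to $X$. In each case we find a split satisfying Proposition 9.

1. Let the junction $c$ lie in an unbalanced cluster. If $c$ is in the lighter class, consider the splits maximizing $w(X)$. Otherwise consider those minimizing $w(X)$. All these splits have $c\in Y$. Choose one of them minimizing $\kappa$.

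2. The HDVs form a tree in which two are joined when no other HDV lies between them. Let $(X,Y)$ be its bipartition, with a junction in $Y$. Then $\kappa(X)=|X|$. All HDVs have equal weight, so $w(X')=w(X)$ implies $\kappa(X')\ge|X'|=|X|$.

3. Minimize $\kappa$ over all splits with a junction in $Y$. This suffices because every thick vertex is a junction.

A nonlinear tree of maximum degree three satisfies condition 2. One with no vertex of degree two satisfies condition 3. One with no adjacent HDVs satisfies condition 1. Linear trees are spectrally arbitrary by Theorem 1, which proves the three equivalences.

Finally, Schwenk [10] proved that for any fixed rooted tree $L$, the proportion of unlabelled $n$-vertex trees containing $L$ as a limb tends to $1$. Here a limb is a copy of $L$ joined to the rest of the tree only at its root. Let $L$ be the ten-vertex tree of Section 1 with its three central edges subdivided, rooted at a leaf. Every tree with this limb has a junction forming a one-vertex cluster, so condition 1 applies. ∎
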